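\documentclass{epl2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Ham{\mathcal{H}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Dir{\mathcal{E}}
\def\eps{\varepsilon}

\begin{document}
\title{Fixed points of Cluster Variational Methods as metastable states: lifetimes, time averages and overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Simulations of the two-dimensional Edwards-Anderson model suggest that the fixed points of Generalized Belief Propagation are metastable states of the Monte Carlo dynamics. Here we prove this correspondence for the Cluster Variational Method with plaquettes of large side $\ell$, for every sample, every temperature and every dimension $d\ge2$. Each fixed point defines a state that survives for a time at least of order $\ell^2/\log\ell$, and the exponent $2$ is optimal among bounds polynomial in the inverse temperature. The proof rests on a diffusive light cone for reversible spin dynamics that holds arbitrarily far from equilibrium. Conversely, the magnetizations averaged over any long Monte Carlo window are close to an exact fixed point in a weak field. Such fixed points also reproduce the distribution of the overlap between two replicas.}

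\maketitle

\section{Introduction}

At low temperature, a Monte Carlo (MC) simulation of a disordered magnet spends long periods in a small part of configuration space, and only rarely moves to another. Knowing these metastable states in advance would help to interpret a simulation and to design faster moves.

Message passing algorithms are natural candidates for this task, and have already been used to guide MC updates \cite{DK}. On sparse random graphs, the Boltzmann measure is known to split into states described by Belief Propagation \cite{CP}. On lattices, short loops call for the Cluster Variational Method (CVM) \cite{Kikuchi} and its algorithm, Generalized Belief Propagation (GBP) \cite{YFW}. These methods are now also applied to tensor networks \cite{TSK}, where the rigorous guarantees for message passing concern static quantities \cite{Midha}.

The link with dynamics comes from numerical work. Zhou and Wang \cite{ZW} found magnetized domains in the fixed points of the Edwards-Anderson (EA) model and related them to its slow relaxation. Lage-Castellanos, Mulet and Ricci-Tersenghi \cite{LMR} then made three observations on two-dimensional $\pm J$ samples with $0.79\lesssim\beta\lesssim1.2$: {\bf (i)} the fixed points of plaquette-CVM are long-lived under MC; {\bf (ii)} MC is close to one of them most of the time; {\bf (iii)} the fixed points, weighted by their free energies, predict the overlap distribution. To our knowledge none of these has been proved on a lattice, and no bound on the lifetime of a fixed point has been given.

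The mathematical theory of metastability provides part of what is needed. Slowly evolving states are nearly Gibbsian on small scales \cite{HS,LMRRW,BCV}, and nearly Gibbsian states evolve slowly \cite{Shriver}. Finite speed of propagation, the mechanism behind the bound of Montanari and Semerjian \cite{MS}, shows that equilibrium on a scale $\ell$ persists for a time proportional to $\ell$. Diffusive estimates are known for product reference measures \cite{Fritz,JLQY,GGM} and for equilibrium spectral gaps \cite{MSW}. They do not cover a GBP solution. Such a solution may be strongly correlated, and its density with respect to equilibrium may be exponentially large in the surface of a single region.

In this work we prove versions of (i)--(iii) for the CVM whose plaquettes have side $\ell$. The results hold for arbitrary bounded couplings, at all temperatures, and with errors that are uniform in the system size. The main one is (i), with lifetime $\ell^2/\log\ell$ in place of the ballistic $\ell$. The error bounds are informative for large $\ell$. They give nothing quantitative for $\ell=1$, the case simulated in \cite{LMR}.

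\section{Cluster Variational Method with large plaquettes}

We consider $N=L^d$ Ising spins on a periodic lattice of dimension $d\ge2$, with
\begin{equation}
\Ham(s)=-\sum_{\langle i,j\rangle}J_{ij}s_is_j-\sum_ih_is_i,\qquad |J_{ij}|\le1,\quad|h_i|\le1 .
\end{equation}
The sample is arbitrary, $\beta>0$, and $\pi=e^{-\beta\Ham}/Z$. The MC dynamics is Metropolis or heat bath in continuous time, with one sweep per unit of time. We write $s^j$ for $s$ with spin $j$ reversed, and $c_j(s)$ for the rate of this flip. With
\begin{equation}
\kappa=1+(4d+2)\beta ,
\end{equation}
all rates, and all conditional probabilities of one spin under $\pi$, lie in $[e^{-\kappa},1]$. Constants called $C$ depend only on $d$. Shannon entropy is denoted by $S$, relative entropy by $D(\cdot\|\cdot)$, and $\|m\|^2=N^{-1}\sum_im_i^2$.

Let $L\ge3\ell$ be a multiple of $\ell$. The \emph{plaquettes} $P$ are the translates of $\{0,\dots,\ell\}^d$ by multiples of $\ell$. The regions $R$ are the plaquettes and their faces of every dimension, with counting numbers $n_R=(-1)^{d-\dim R}$. For $d=2$ and $\ell=1$ this is the approximation of \cite{LMR}; other families of large square regions were studied numerically in \cite{ZW,WZ}. A family of beliefs $b=\{b_R\}$ is \emph{consistent} if $b_{R'}$ is the marginal of $b_R$ whenever $R'\subset R$. It assigns a mean to every term of $\Ham$, and its free energy in units of the temperature is
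\begin{equation}
\F(b)=\beta\langle\Ham\rangle_b-\sum_Rn_RS(b_R).
\end{equation}

We call a consistent family $b$ a \emph{fixed point} if, for every consistent $b'$,
\begin{equation}
\liminf_{\theta\downarrow0}\ \theta^{-1}\big[\F(b+\theta(b'-b))-\F(b)\big]\ge0 .\label{eq:stat}
\end{equation}
For strictly positive beliefs this says that the constrained gradient vanishes, which is equivalent to the GBP equations \cite{YFW}. The definition also admits stationary points with vanishing entries, that is, with hard messages. No stability is required. A fixed point $\alpha$ has magnetizations $m_i^\alpha$, and we put $q_{\alpha\gamma}=N^{-1}\sum_im_i^\alpha m_i^\gamma$.

\section{Structure of the GBP solutions}

Inside each plaquette, a fixed point is in equilibrium with its own boundary.

\begin{lemma}\label{lem:dlr}
At a fixed point, the conditional law under $b_P$ of the interior spins of $P$, given its boundary spins, is that of $\pi$.
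\end{lemma}

\begin{proof}
Let $b'_P$ have the boundary marginal of $b_P$ and the conditional law of $\pi$ in the interior. Leave all other beliefs unchanged. The family $b'$ is consistent, and along the segment from $b$ to $b'$ the free energy equals a constant plus $D((1-\theta)b_P+\theta b'_P\|b'_P)$. By convexity its slope at $\theta=0$ is at most $-D(b_P\|b'_P)$. Hence (\ref{eq:stat}) forces $b_P=b'_P$.
\end{proof}

To start a simulation from $b$ we need a measure on the whole lattice. Removing the upper faces of each plaquette leaves a \emph{cell} $Q$, a translate of $\{0,\dots,\ell-1\}^d$, and the cells tile the lattice. Let $\mu_b=\bigotimes_Qb_Q$, where $b_Q$ is the marginal of $b_P$. For a fixed point $\alpha$ we call this measure the \emph{state} $\mu_\alpha$. Its magnetizations are exactly $m_i^\alpha$.

We shall also need to construct fixed points. Following the idea of selecting states by a weak pinning field \cite{Monasson}, we call \emph{$\eps$-fixed point} an exact fixed point for $\Ham$ with additional fields $\delta h_i$ such that $\beta|\delta h_i|\le2\eps$ at every site. The next lemma is a penalization argument in the manner of Ekeland \cite{Ekeland}.

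\begin{lemma}\label{lem:weak}
Let $0<\eps<1$ and $\ell\ge C\kappa/\eps^3$. If a measure $\nu$ with magnetizations $m^\nu$ satisfies $D(\nu\|\pi)\le\eps^3N/4$, then there is an $\eps$-fixed point $\alpha$ with $\|m^\alpha-m^\nu\|\le\eps$.
\end{lemma}

\begin{proof}
The faces of a plaquette contain at most $C\ell^{d-1}$ sites. Therefore, for every consistent $b$,
\[
\Big|\sum_Rn_RS(b_R)-\sum_QS(b_Q)\Big|\le CN/\ell .
\]
The mean energies of $b$ and $\mu_b$ differ only on the $dN/\ell$ bonds between cells. The Gibbs variational principle applied to $\mu_b$ thus gives
\[
\F(b)\ge-\log Z-C\kappa N/\ell .
\]
For the marginals $b^\nu$ of $\nu$, subadditivity of the entropy gives
\[
\F(b^\nu)\le D(\nu\|\pi)-\log Z+CN/\ell .
\]
Hence $\F(b^\nu)-\min\F\le\eps^3N/2$.

Now let $b$ minimize $\F(b)+\frac\eps2N\|m(b)-m^\nu\|^2$ over the compact set of consistent families. Comparison with $b^\nu$ yields $\|m(b)-m^\nu\|\le\eps$. The first order condition at this minimum is (\ref{eq:stat}) with the additional fields $\beta\,\delta h_i=\eps(m_i^\nu-m_i(b))$.
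\end{proof}

\section{Connection with the Monte Carlo dynamics}

Following \cite{LMR}, we monitor a run through its projections on the fixed points,
\begin{equation}
q_{\gamma,MC}(t)=\frac1N\sum_im_i^\gamma s_i(t).
\end{equation}
Our main result is that a run started in the state $\mu_\alpha$ keeps both its local statistics and these projections for a diffusive time.

\begin{theorem}\label{th:life}
Let $\alpha$ be any fixed point, and start MC from $\mu_\alpha$. Given $t_*>0$, put
\[
g=\log(2\kappa\ell),\qquad\rho=\frac{\sqrt{\kappa g\,t_*}+g}{\ell}.
\]
Call \emph{core} of a plaquette the set of its sites at distance at least $C_0\rho\ell$ from its boundary, where $C_0$ depends only on $d$.

(a) For $t\le t_*$, the joint law of the spins in any one or two cores is within $\ell^{-6}$, in total variation, of its value under $\mu_\alpha$.

(b) For each fixed point $\gamma$, with probability at least $1-C(\ell^{-1}+\ell^{d+5}/N)$,
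\[
|q_{\gamma,MC}(t)-q_{\alpha\gamma}|\le C\rho\qquad\mbox{for all }t\le t_* .
\]
\end{theorem}

The error $\rho$ is small as long as $g\ll\ell$ and
\begin{equation}
t_*\ll\frac{\ell^2}{\kappa\log(2\kappa\ell)} .\label{eq:life}
\end{equation}
Taking $\gamma=\alpha$ shows that the magnetizations $m^{MC}$ averaged over $[0,t_*]$ satisfy
\[
\|m^{MC}\|^2\ge\frac2N\sum_im_i^\alpha m_i^{MC}-q_{\alpha\alpha}\ge q_{\alpha\alpha}-2C\rho .
\]
So the spin glass order of a fixed point, even when it is absent in equilibrium, is present in the dynamics on this time scale.

\subsection{A diffusive light cone}

The state $\mu_\alpha$ is out of equilibrium along the borders of the cells. We must show that this disturbance invades their interior no faster than diffusion. This is a general fact, which we state for any finite graph of maximum degree $\Delta$. Let $N_j$ consist of $j$ and its neighbours. For a set of sites $\Lambda$, let $\partial\Lambda=\{j\in\Lambda:N_j\not\subset\Lambda\}$. A superscript $A$ denotes the marginal on $A$.

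\begin{theorem}\label{th:cone}
Let the flip rates $c_j\in[e^{-\kappa},1]$, with $\kappa\ge1$, depend only on the spins in $N_j$, and let $\mu_t$ be the law at time $t$. Let $\nu$ be a probability measure such that $\nu(s)c_j(s)=\nu(s^j)c_j(s^j)$ for all $s$ and all $j\in\Lambda$, and suppose that $\mu_0^\Lambda=\nu^\Lambda$. If $A_0\subset\Lambda$ is at distance $r\ge1$ from $\partial\Lambda$, then
\begin{equation}
D(\mu_t^{A_0}\|\nu^{A_0})\le4\kappa|\partial\Lambda|\,t\,\exp\Big(-\frac{r^2}{216\Delta^2\kappa t+24\Delta r}\Big).\label{eq:cone}
\end{equation}
\end{theorem}

Nothing is assumed about the initial spins outside $\Lambda$, nor about the correlations of $\nu$.

As in \cite{HS,Fritz}, we balance the entropy dissipated in a region against the entropy that flows through its boundary. The flow is controlled by a sum of conditional relative entropies, one for each boundary site. For a product measure this sum is bounded by the entropy of the next layer. For a correlated measure it can be larger by a factor as large as the boundary itself. The new step is to replace nested boxes by a randomly growing region, for which the sum is exactly the mean rate of increase of the entropy.

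\begin{proof}
Detailed balance makes $\nu^\Lambda$ strictly positive, so $\mu_t^\Lambda$ is strictly positive for all $t\ge0$. For $A\subset\Lambda$ write $D_t(A)=D(\mu_t^A\|\nu^A)$ and $f=\mu_t^A/\nu^A$. Then
\[
\partial_tD_t(A)=\sum_{j\in A}X_j,\qquad X_j=\E_{\mu_t}\Big[c_j(s)\log\frac{f(s^j)}{f(s)}\Big].
\]

\emph{Step 1: one site.} Fix $j\in A$. For a configuration $x$ on $A$, let $a(x)$ and $\bar a(x)$ be the conditional means of $c_j$ given $x$, under $\mu_t$ and $\nu$ respectively. Put
\[
\eta(x)=\log\frac{a(x)}{\bar a(x)}\in[-\kappa,\kappa],\qquad p(x)=\mu_t^A(x)a(x),\qquad p'(x)=p(x^j).
\]
By detailed balance, $\nu^A\bar a$ is invariant under $x\to x^j$. Since $f=p\,e^{-\eta}/(\nu^A\bar a)$, we obtain
\begin{equation}
X_j=-I_j(A)+\sum_x(p-p')\eta,\qquad I_j(A)=\frac12\sum_x(p-p')\log\frac p{p'} .\label{eq:X}
\end{equation}
The dissipation $I_j(A)$ is nonnegative, and it is nondecreasing in $A$ by the log-sum inequality. Two cases are immediate. If $N_j\subset A$, then $\eta=0$ and $X_j=-I_j(A)$. If $j\in\partial\Lambda$, we use only $X_j\le\sum_xp(x)[\eta(x)-\eta(x^j)]\le2\kappa$.

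\emph{Step 2: the remaining sites.} Let $\psi(\eta)=\eta-1+e^{-\eta}\ge0$. We claim that, for $0<\theta\le1/2$,
\begin{equation}
(p-p')\eta\le\frac1\theta(p-p')\log\frac p{p'}+3\kappa\theta\,p\,\psi(\eta).\label{eq:elem}
\end{equation}
Put $w=\log(p/p')$. The first term on the right suffices unless $w\eta>0$ and $|w|<\theta|\eta|$, so assume both.

If $\eta>0$, then $p-p'\le pw\le\theta p\eta$. Moreover $\eta^2\le(2+\eta)\psi(\eta)\le3\kappa\psi(\eta)$, where the first inequality is equivalent to $(2+\eta)e^{-\eta}\ge2-\eta$.

If $\eta=-z<0$, then $p'-p\le p(e^{\theta z}-1)\le2\theta p(e^{z/2}-1)$ by convexity. Comparing power series gives $z(e^{z/2}-1)\le e^z-1-z=\psi(\eta)$. This proves (\ref{eq:elem}).

Now let $j\in A\setminus\partial\Lambda$. Let $u$ and $v$ be the conditional laws of the spins in $N_j\setminus A$ given $x$, under $\mu_t$ and $\nu$. Since $c_j\le1$ and each bracket below is nonnegative, the log-sum inequality gives
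\[
D(u\|v)\ge\sum c_j\Big[u\log\frac uv-u+v\Big]\ge a\log\frac a{\bar a}-a+\bar a=a\,\psi(\eta).
\]
Averaging over $x$ and using the chain rule, $\sum_xp\,\psi(\eta)\le D_t(A\cup N_j)-D_t(A)$. With (\ref{eq:X}) and (\ref{eq:elem}) this yields
\begin{equation}
X_j\le\frac2\theta I_j(A)+3\kappa\theta\,\big[D_t(A\cup N_j)-D_t(A)\big].\label{eq:bdry}
\end{equation}

\emph{Step 3: random growth.} Consider an auxiliary Markov chain $(A_z)_{z\ge0}$ on subsets of $\Lambda$, started from $A_0$. Each site $j\in A\setminus\partial\Lambda$ adds its neighbours to $A$ at rate one, so the generator is
\[
\G\phi(A)=\sum_{j\in A\setminus\partial\Lambda}\big[\phi(A\cup N_j)-\phi(A)\big].
\]
Let $G(A)=\sum_{j:N_j\subset A}I_j(A)$, which is nondecreasing in $A$. If $j\in A\setminus\partial\Lambda$ and $N_j\not\subset A$, then $G(A\cup N_j)-G(A)\ge I_j(A)$. Summing (\ref{eq:bdry}) over these sites and adding the two cases of Step 1, we get
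\begin{equation}
\partial_tD_t(A)\le-G(A)+\frac2\theta\,\G G(A)+3\kappa\theta\,\G D_t(A)+2\kappa|A\cap\partial\Lambda| .\label{eq:master}
\end{equation}

Stop the growth at an independent exponential time $\zeta$ of rate $\lambda\le1/4$. For every $\phi\ge0$, integration by parts gives
\[
\E\,\G\phi(A_\zeta)=\lambda\big[\E\,\phi(A_\zeta)-\phi(A_0)\big]\le\lambda\,\E\,\phi(A_\zeta).
\]
Average (\ref{eq:master}) over $A=A_\zeta$ and choose $\theta=2\lambda$. The two terms containing $G$ have a nonpositive sum. Hence $\Phi(t)=\E\,D_t(A_\zeta)$ satisfies
\begin{equation}
\Phi'\le6\kappa\lambda^2\Phi+2\kappa\sum_{j\in\partial\Lambda}\Prob(j\in A_\zeta),\qquad\Phi(0)=0 .\label{eq:gron}
\end{equation}

\emph{Step 4: reaching the boundary.} Give each site an independent exponential waiting time of mean one. The time $\sigma_j$ at which $j\in\partial\Lambda$ joins the growing set is the sum of $n\ge r$ waiting times along some self-avoiding path from $A_0$ to $j$. At most $\Delta^n$ paths of length $n$ end at $j$, so
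\[
\E\,e^{-3\Delta\sigma_j}\le\sum_{n\ge r}\Big(\frac\Delta{1+3\Delta}\Big)^n\le2e^{-r}.
\]
By Jensen's inequality, $\Prob(j\in A_\zeta)=\E\,e^{-\lambda\sigma_j}\le2e^{-\lambda r/3\Delta}$. Integrating (\ref{eq:gron}) and using $A_0\subset A_\zeta$,
\[
D_t(A_0)\le\Phi(t)\le4\kappa|\partial\Lambda|\,t\,\exp\Big(6\kappa\lambda^2t-\frac{\lambda r}{3\Delta}\Big).
\]
For $\lambda=r/(36\Delta\kappa t+4r)$ the exponent is at most $-\lambda r/6\Delta$, which is (\ref{eq:cone}).
\end{proof}

\subsection{Lifetime of a fixed point}

We now prove Theorem \ref{th:life}. We may assume $C_0\rho\le1/2$, since otherwise the cores are empty and (b) is trivial. In particular $t_*\le\ell^2$.

In each cell, consider the sites with all coordinates between $1$ and $\ell-2$. They are interior to the plaquette, and their neighbours belong to the cell. By Lemma \ref{lem:dlr}, $\mu_\alpha$ satisfies detailed balance at each of them. Apply Theorem \ref{th:cone} with $\nu=\mu_0=\mu_\alpha$, taking for $\Lambda$ these sites in one or two cells and for $A_0$ the corresponding cores. For large $C_0$ we have
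\[
r\ge C_0\rho\ell-2\ge\tfrac12C_0\big(\sqrt{\kappa g\,t_*}+g\big).
\]
The exponent in (\ref{eq:cone}) is then at most $-C_0g/C$, while the prefactor is at most $8\kappa\ell^{d+2}$. Choosing $C_0$ large makes the relative entropy smaller than $\ell^{-12}$, and Pinsker's inequality gives (a).

For (b), fix numbers $|\xi_i|\le1$ and a time $t\le t_*$. Let $Y=N^{-1}\sum_i\xi_i(s_i(t)-m_i^\alpha)$, with the sum restricted to the cores. Spins in different cells are independent under $\mu_\alpha$, so (a) gives $\E Y^2\le8\ell^{-6}+4\ell^d/N$. The sites outside the cores are a fraction at most $C\rho$ of the total, and $1/\ell\le2\rho$. Chebyshev's inequality for the event $|Y|>1/\ell$ therefore gives
\begin{equation}
\Prob\Big(\Big|\frac1N\sum_i\xi_i(s_i(t)-m_i^\alpha)\Big|>C\rho\Big)\le C\Big(\ell^{-4}+\frac{\ell^{d+2}}N\Big).\label{eq:fixedtime}
\end{equation}
Use this with $\xi=m^\gamma$ at the multiples of $1/\ell$ in $[0,t_*]$, of which there are at most $\ell^3+1$. In an interval of length $1/\ell$, the number of flips is dominated by a Poisson variable of mean $N/\ell$, and it exceeds $2N/\ell$ with probability at most $\ell/N$. Otherwise the projection changes by at most $4/\ell$ in that interval. A union bound completes the proof. \qed

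\subsection{An example that attains the exponent}

Take $d=2$, $\ell$ a multiple of $4$, zero fields and heat bath dynamics. Set $J_{ij}=1$ on the square ring of length $4\ell$ that joins the centres of four plaquettes around a common corner, and $J_{ij}=0$ elsewhere. Choose $\tanh\beta=e^{-1/\ell}$, so that $\kappa=O(\log\ell)$.

Let each $b_P$ be the Boltzmann measure of the bonds contained in $P$, and let the beliefs of sides and corners be uniform. A side contains at most one site of the ring, so this family is consistent. Each nonzero bond belongs to exactly one plaquette, so $\F$ is stationary term by term. We thus have a fixed point.

Take the two ring sites $i,j$ at distance $\ell/4$ from the centre of one of the four plaquettes. The fixed point and the Boltzmann measure give, respectively,
\[
\langle s_is_j\rangle_b=e^{-1/2}<0.607,\qquad\langle s_is_j\rangle_\pi=\frac{e^{-1/2}+e^{-7/2}}{1+e^{-4}}>0.625 .
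\]
An update on the ring copies a random neighbour with probability $\tanh2\beta=1/\cosh(1/\ell)$, and otherwise draws a uniform spin. Two runs with the same updates therefore disagree at a given site with probability at most $e^{-(1-\tanh2\beta)t}\le e^{-t/3\ell^2}$. Hence $|\E\,s_i(t)s_j(t)-\langle s_is_j\rangle_\pi|\le4e^{-t/3\ell^2}$.

For every initial law and every $t\ge20\ell^2$, the correlation thus differs from the belief by more than $0.01$. Theorem \ref{th:life}(a), on the other hand, shows that the belief is accurate up to times of order $\ell^2/\log^2\ell$. So the exponent $2$ in part (a) cannot be increased in any bound whose constant is polynomial in $\beta$.

\subsection{From Monte Carlo to fixed points}

We turn to observation (ii). Let $m_i^{MC}=\tau^{-1}\int_0^\tau s_i(t)\,dt$ be the magnetizations measured in a single run over a window of length $\tau$.

\begin{theorem}\label{th:conv}
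Let $0<\eps<1$, $\ell\ge C\kappa/\eps^3$ and $\tau\ge\exp[C\kappa(\kappa/\eps^3)^{d-1}]$. From any initial configuration, with probability at least $1-e^{-N}$, there is an $\eps$-fixed point $\alpha$ with $\|m^\alpha-m^{MC}\|\le2\eps$.
\end{theorem}

The window does not grow with $N$, and equilibration is not required. By the Markov property the result applies to each window of a run, including those in the aging regime.

\begin{proof}
Let $k=\lceil8d\kappa/\eps^3\rceil\le\ell$. The sites having a coordinate divisible by $k$ form a grid of at most $2dN/k$ sites, which cuts the lattice into boxes $B$ of side less than $k$. Let $\pi^y$ be $\pi$ conditioned on the configuration $y$ of the grid, and let $m^y$ be its magnetizations. Then
\[
D(\pi^y\|\pi)=-\log\pi(y)\le2d\kappa N/k\le\eps^3N/4 .
\]
By convexity, the same bound holds for $\nu=\tau^{-1}\int_0^\tau\pi^{y(t)}dt$, where $y(t)$ is read along the run. In view of Lemma \ref{lem:weak}, it suffices to prove $\|m^{MC}-m^\nu\|\le\eps$. We do this by a one-block estimate of the type introduced in \cite{KOV}.

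We use one standard fact \cite{Martinelli}: for any boundary condition, the dynamics in $B$ has spectral gap at least $\Gamma=\exp(-C\kappa k^{d-1})$. It follows from the canonical paths that flip spins in lexicographic order, because at most $dk^{d-1}$ bonds join an initial segment of $B$ to the rest of $B$.

Fix signs $\xi_i=\pm1$, and put $V_B=\sum_{i\in B}\xi_i(s_i-m_i^y)$ and $V=\sum_BV_B$. Let $\Dir$ be the Dirichlet form of the dynamics, and let $\Dir_B$ be the contribution of the flips in $B$. For $u$ with $\E_\pi u^2=1$, let $\bar u$ be its conditional mean given the spins outside $B$. The conditional mean of $V_B$ vanishes and $|V_B|\le2|B|$, so
\[
\E_\pi[V_Bu^2]=\E_\pi[V_B(u-\bar u)(u+\bar u)]\le4|B|\sqrt{\Dir_B(u)/\Gamma}.
\]
Summing over boxes, $\theta\,\E_\pi[Vu^2]-\Dir(u)\le4\theta^2k^dN/\Gamma$ for every $\theta>0$. The Feynman--Kac formula then bounds the mean of $\exp(\theta\int_0^\tau V\,dt)$ by $\exp(4\theta^2\tau k^dN/\Gamma)$ when the run starts from $\pi$. Starting from a given configuration costs at most a further factor $e^{\kappa N}$.

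Apply Markov's inequality with $\theta=\eps^2\Gamma/16k^d$, and sum over the at most $2^N$ choices of signs:
\[
\Prob\Big(\frac1N\sum_i|m_i^{MC}-m_i^\nu|\ge\frac{\eps^2}2\Big)\le\exp\Big[N\Big(\kappa+1-\frac{\tau\eps^4\Gamma}{64k^d}\Big)\Big].
\]
For the stated $\tau$ this is at most $e^{-N}$. Since $|m_i^{MC}-m_i^\nu|\le2$, outside this event we have $\|m^{MC}-m^\nu\|\le\eps$.
\end{proof}

The weak field cannot be omitted. Suppose that the interior of each plaquette is a zero-field ferromagnet decoupled from its boundary. By Lemma \ref{lem:dlr}, every fixed point has zero magnetization there. At low temperature, however, MC remains magnetized for times exponential in $\ell^{d-1}$ \cite{Thomas}.

\section{Overlap between Monte Carlo replicas}

Finally we consider the overlap $q=N^{-1}\sum_is_i^1s_i^2$ of two independent replicas. Out of equilibrium it is determined by the fixed points in which they start. In equilibrium its distribution $P(q)$ is a mixture over pairs of fixed points, as proposed in \cite{LMR}.

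To obtain exact weights we clamp the loops, as in cutset conditioning \cite{Pearl}. Let $y$ now denote the configuration on the boundaries of all plaquettes. Let $\F_y$ be the minimum of $\F$ over the consistent beliefs that give probability one to $y$, and set
\begin{equation}
w_y=\frac{e^{-\F_y}}{\sum_{y'}e^{-\F_{y'}}}.
\end{equation}

\begin{theorem}\label{th:overlap}
(a) Start two replicas from $\mu_\alpha$ and $\mu_\gamma$. With the notation of Theorem \ref{th:life}, $|q(t)-q_{\alpha\gamma}|\le C\rho$ for all $t\le t_*$, with probability at least $1-C(\ell^{-1}+\ell^{d+5}/N)$.

(b) Let $0<\eps<1$ and $\ell\ge C\kappa/\eps^3$. One can assign an $\eps$-fixed point $\alpha(y)$ to each $y$ in such a way that the equilibrium distribution $P(q)$ is within $2\eps+\sqrt{\ell^d/N}$, in Wasserstein-1 distance, of
\[
\sum_{y,y'}w_yw_{y'}\,\delta\big(q-q_{\alpha(y)\alpha(y')}\big).
\]
\end{theorem}

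\begin{proof}
(a) At a fixed time, condition on the second replica and apply (\ref{eq:fixedtime}) to the first with $\xi=s^2(t)$. Then apply it to the second with $\xi=m^\alpha$. The extension to all times is as in Theorem \ref{th:life}, counting the flips of both replicas.

(b) When $y$ is clamped, the entropies of the faces vanish and the interiors of the plaquettes are minimized independently. The Gibbs variational principle gives $e^{-\F_y}=Z\pi(y)$, so $w_y=\pi(y)$. Let $\pi^y$ and $m^y$ be the conditional measure and its magnetizations. We have $D(\pi^y\|\pi)\le d\kappa N/\ell\le\eps^3N/4$, so Lemma \ref{lem:weak} provides $\alpha(y)$ with $\|m^{\alpha(y)}-m^y\|\le\eps$.

Given $y$ and $y'$, the overlap is a constant plus $N/\ell^d$ independent terms, each bounded by $\ell^d/N$. Its variance is therefore at most $\ell^d/N$. Its mean is $N^{-1}\sum_im_i^ym_i^{y'}$, which is within $2\eps$ of $q_{\alpha(y)\alpha(y')}$ by the Cauchy--Schwarz inequality. Averaging over $y$ and $y'$ gives the claim.
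\end{proof}

\section{Conclusions}

The correspondence between GBP solutions and metastable states observed in \cite{LMR} becomes a theorem when the plaquettes are large. It holds for every sample, at every temperature and in every dimension $d\ge2$. Every fixed point lives at least for the time (\ref{eq:life}), every long MC window is described by a fixed point in a weak field, and such fixed points give $P(q)$. The lifetime follows from the diffusive light cone (\ref{eq:cone}), which does not involve message passing and applies to any region in local equilibrium.

Three points remain unproved. The accuracy observed at $\ell=1$ is not explained by our estimates. The fixed points of Lemma \ref{lem:weak} may have hard messages, and we do not know whether they attract the GBP iteration. The weights in Theorem \ref{th:overlap} come from clamped free energies, whereas those of \cite{LMR} come from unclamped ones, which our estimates control only up to errors of order $\kappa N/\ell$.

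It would also be interesting to find a condition on a fixed point, such as its local stability, that guarantees an activated lifetime. This would identify the solutions that are worth using as cluster moves in a simulation.

\begin{thebibliography}{99}
\bibitem{DK} A. Decelle and F. Krzakala, Belief-propagation guided Monte-Carlo sampling, arXiv:1307.7846.
\bibitem{CP} A. Coja-Oghlan and W. Perkins, Bethe states of random factor graphs, Commun. Math. Phys. 366 (2019) 173.
\bibitem{Kikuchi} R. Kikuchi, A theory of cooperative phenomena, Phys. Rev. 81 (1951) 988.
\bibitem{YFW} J. S. Yedidia, W. T. Freeman and Y. Weiss, Constructing free-energy approximations and generalized belief propagation algorithms, IEEE Trans. Inf. Theory 51 (2005) 2282.
\bibitem{TSK} J. Tindall, G. M. Sommers and H. Kappen, Contracting tensor networks with generalized belief propagation, arXiv:2604.24760.
\bibitem{Midha} S. Midha, G. M. Sommers, J. Tindall and D. A. Abanin, Belief propagation and tensor network expansions for many-body quantum systems: rigorous results and fundamental limits, arXiv:2604.03228.
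\bibitem{ZW} H. Zhou and C. Wang, Region graph partition function expansion and approximate free energy landscapes, J. Stat. Phys. 148 (2012) 513.
\bibitem{LMR} A. Lage-Castellanos, R. Mulet and F. Ricci-Tersenghi, Message passing and Monte Carlo algorithms: connecting fixed points with metastable states, arXiv:1406.5373.
\bibitem{HS} R. Holley and D. Stroock, In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state, Commun. Math. Phys. 55 (1977) 37.
\bibitem{LMRRW} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu, Locally stationary distributions, arXiv:2405.20849.
\bibitem{BCV} T. Bergamaschi, C.-F. Chen and U. Vazirani, A structural theory of quantum metastability, arXiv:2510.08538.
\bibitem{Shriver} C. Shriver, Metastability and maximal-entropy joinings of Gibbs measures on finitely-generated groups, arXiv:2103.04467.
\bibitem{MS} A. Montanari and G. Semerjian, Rigorous inequalities between length and time scales in glassy systems, J. Stat. Phys. 125 (2006) 23.
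\bibitem{Fritz} J. Fritz, On the diffusive nature of entropy flow in infinite systems, Commun. Math. Phys. 133 (1990) 331.
\bibitem{JLQY} E. Janvresse, C. Landim, J. Quastel and H.-T. Yau, Relaxation to equilibrium of conservative dynamics I, Ann. Probab. 27 (1999) 325.
\bibitem{GGM} A. Giunti, Y. Gu and J.-C. Mourrat, Heat kernel upper bounds for interacting particle systems, arXiv:1609.02527.
\bibitem{MSW} R. Masaoka, T. Soejima and H. Watanabe, Rigorous lower bound on dynamical exponents in gapless frustration-free systems, arXiv:2406.06415.
\bibitem{WZ} C. Wang and H.-J. Zhou, Simplifying generalized belief propagation on redundant region graphs, arXiv:1304.5112.
\bibitem{Monasson} R. Monasson, Structural glass transition and the entropy of the metastable states, Phys. Rev. Lett. 75 (1995) 2847.
\bibitem{Ekeland} I. Ekeland, On the variational principle, J. Math. Anal. Appl. 47 (1974) 324.
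\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, Commun. Pure Appl. Math. 42 (1989) 115.
\bibitem{Martinelli} F. Martinelli, Lectures on Glauber dynamics for discrete spin models, Lecture Notes in Mathematics 1717, Springer, 1999.
\bibitem{Thomas} L. E. Thomas, Bound on the mass gap for finite volume stochastic Ising models at low temperature, Commun. Math. Phys. 126 (1989) 1.
\bibitem{Pearl} J. Pearl, \emph{Probabilistic Reasoning in Intelligent Systems}, Morgan Kaufmann, 1988.
\end{thebibliography}
\end{document}
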